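\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\two}{\textup{2-pts}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the reconstruction theorem]{A short proof of the reconstruction theorem for parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

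\begin{abstract}
Moreira's reconstruction theorem says that wall-crossing, flag bundles, Weyl anti-symmetry and Hecke modifications determine all tautological integrals on moduli spaces of parabolic bundles on a curve from those of rank one. We give a short proof. The identity $e^y=\cosh y+\sinh y$ splits every tautological class into two summands, each of which integrates to zero in one chamber. Every integral in one of these chambers is therefore a wall-crossing term. The argument treats all ranks together and gives an explicit recursion. We also show that the second puncture, which the original proof uses in rank two, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g$ and a point $p\in C$. For coprime $r$ and $d$, the cohomology of the moduli space $M_{r,d}$ of stable bundles on $C$ is generated by tautological classes, also called descendents \cite{AB}. Their integrals were computed by Thaddeus \cite{Tha} in rank 2, and by Jeffrey--Kirwan \cite{JK} in general, confirming formulas of Witten \cite{Wit}. For recent work on the non-coprime case see \cite{BK,FT}.

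Szenes and Trapeznikova \cite{ST,Tra}, building on Teleman--Woodward \cite{TW}, found that Euler characteristics on moduli spaces of parabolic bundles are forced by their wall-crossing behaviour together with an affine Weyl symmetry. Moreira \cite{Mor} proved the analogous statement for descendent integrals, allowing partial flags and strictly semistable objects. The purpose of this note is to give a simpler proof of his theorem.

\subsection{Main result}

We write $M_{r,d,f_\bullet}(c)$ for the moduli space of semistable parabolic bundles on $(C,p)$ with rank $r$, degree $d$, flag type $f_\bullet$ and weights $c$.

\begin{thm}[Reconstruction theorem, {\cite[Theorem 1]{Mor}}]\label{thm:main}
For all $r$, $d$, $f_\bullet$ and all weights $c$, regular or not, the descendent integrals on $M_{r,d,f_\bullet}(c)$ are uniquely determined by:
\begin{enumerate}\addtocounter{enumi}{-1}
\item their values in rank $1$;
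\item the wall-crossing formula \eqref{eq:wc};
\item the flag bundle formula \eqref{eq:flag} and the Weyl anti-symmetry \eqref{eq:weyl};
\item the Hecke compatibility \eqref{eq:hecke}.
\end{enumerate}
\end{thm}

As in \cite[Section 7.3]{Mor}, this means that two systems of functionals which satisfy (1)--(3) and agree in rank 1 agree on every $M_{r,d,f_\bullet}(c)$. As in \cite[Section 7.3.1]{Mor}, the properties in rank 2 include their versions with a second puncture, which we list in Section \ref{subsec:two}. This convention is necessary: without it the statement is false (Proposition \ref{prop:necessary}).

Properties (1)--(3) are the hypotheses of the theorem. For the fact that the geometric integrals have them we refer to \cite[Sections 4--7]{Mor}. Our proof uses only their statements, and no other result from the literature.

\subsection{The idea of the proof}

There are two distinguished chambers in degree 1, with moduli spaces $M_+$ and $M_-$. The first is a flag bundle over $M_{r,1}$. The second, after two Hecke modifications, is a flag bundle over $M_{r,-1}$. On a flag bundle, a class fixed by a transposition of Chern roots has integral zero. Lemma \ref{lem:split} writes any descendent explicitly as $D=D_++D_-$, where $D_\pm$ has integral zero on $M_\pm$ for this reason. Hence
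\begin{equation}\label{eq:recursion}
\int_{M_+}D=\int_{M_+}D_--\int_{M_-}D_-\,,
\end{equation}
and wall-crossing expresses the right hand side through integrals of lower rank.

\subsection{Relation to earlier work}

The induction on the rank, the choice of the two chambers and the second puncture all come from \cite{ST} and \cite{Mor}. What we replace is the core of the proof, \cite[Proposition 7.4 and Corollary 7.6]{Mor}. There one shows that two actions of the symmetric group generate the translations of an affine Weyl group, filters the descendent algebra, and proves by induction along the filtration that anti-invariant functionals vanish. That argument needs $r>2$, and a variant for $r=2$ is sketched separately. Here the affine Weyl group, the filtration and the inner induction give way to the identity \eqref{eq:sinh}, which serves for every $r\geq2$ and computes the integrals.

The identity \eqref{eq:sinh} is a form of the classical generating series of the Bernoulli polynomials. The fact that a polynomial ring can be the sum of the invariants of two reflections generating an infinite group is familiar in the topology of Kac--Moody groups; see for instance \cite[Section 7]{RZ}. Lemma \ref{lem:split} is an explicit version of this for the non-linear action on descendents.

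Sections \ref{sec:prel} and \ref{sec:properties} fix notation and state the hypotheses. The proof is in Section \ref{sec:proof}. Section \ref{sec:rank2} contains two complements which the proof does not use.

\section{Preliminaries on parabolic bundles}\label{sec:prel}

\subsection{Stability conditions}

A full parabolic bundle consists of a vector bundle $V$ of rank $r$ and degree $d$, a complete flag $F_\bullet$ in $V_p$, and a weight vector in
\[S_r=\{c\in\BR^r: c_1<\dots<c_r<c_1+1\}\big/\,\BR\cdot(1,\dots,1)\,.\]
For $\emptyset\neq J\subseteq\{1,\dots,r\}$ and $d'\in\BZ$ put $\mu_c(J,d')=(d'-\sum_{j\in J}c_j)/|J|$, with the sign convention of \cite{ST}. The slope of a subbundle $V'$ is $\mu_c(J,\deg V')$, where $J$ is the set of $j$ at which $V'_p\cap F_j$ jumps. This defines stability and the moduli space $M^\full_{r,d}(c)$ \cite{MS}.

The \emph{walls} are the hyperplanes on which $\mu_c(J,d')$ equals the slope of $V$ for some $d'$ and some proper $J$. A weight vector on no wall is \emph{regular}. If $\gcd(r,d)=1$, the vertex $0$ of the closure $\overline S_r$ is on no wall, and we call the weights in the adjacent chamber \emph{small}.

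For a partial flag with dimensions $0=f_0<f_1<\dots<f_l=r$ and weights $c_1<\dots<c_l<c_1+1$, let $\overline c\in\overline S_r$ be the vector in which $c_i$ is repeated $m_i=f_i-f_{i-1}$ times.

\subsection{Descendents}\label{subsec:desc}

Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $H^1(C,\BQ)$. The descendent algebra $\BD_{r,d}$ is the free supercommutative $\BQ$-algebra on even generators $t_1,\dots,t_r$ and $x_k$ and odd generators $\psi_{k,j}$, where $k\geq1$ and $1\leq j\leq 2g$. Given a universal parabolic bundle $(\BV,\BF_\bullet)$, the generators are realized as
\[t_i=c_1(\BF_i/\BF_{i-1})\,,\qquad x_k=k!\int_C\ch_{k+1}(\BV)\,,\qquad \psi_{k,j}=k!\int_C\ch_k(\BV)\gamma_j\,.\]
We set $x_0=d$ and $\psi_{0,j}=0$. The remaining tautological classes, namely the Chern classes of the $\BF_i$, are polynomials in the $t_i$. The descendents for a partial flag are the elements of $\BD_{r,d}$ that are symmetric in each block $t_{f_{i-1}+1},\dots,t_{f_i}$.

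Twisting $\BV$ by a line bundle $L$ from the moduli space acts on descendents by $\exp(c_1(L)\bR)$, where $\bR$ is the locally nilpotent derivation
\[\bR t_i=1\,,\qquad \bR x_k=kx_{k-1}\,,\qquad \bR\psi_{k,j}=k\psi_{k-1,j}\,.\]
Integrals are thus naturally defined on $\ker\bR$, the descendents of \emph{weight zero}.

\begin{definition}
A \emph{system of integrals} assigns a linear functional $[M]=\int_M$ on weight zero descendents to each symbol $M=M_{r,d,f_\bullet}(c)$, and to each symbol $M=M^\full_{r,d}(c)$ with $c\in\overline S_r$.
\end{definition}

In the geometric system, these are the usual integrals for regular weights, and are defined by \eqref{eq:wc} and \eqref{eq:flag} below otherwise. Moreira works with homology classes on rigidified moduli stacks. These form a subspace of the functionals above, because descendents generate the cohomology of the stacks.

We extend each functional to all descendents by $\int_MD=\int_M\eta(D)$, where
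\[\eta(D)=\sum_{n\geq0}\frac{(-\bar t\,)^n}{n!}\,\bR^nD\,,\qquad \bar t=\frac{t_1+\dots+t_r}{r}\,.\]
Since $\bR\bar t=1$, the sum $\bR\eta(D)$ telescopes to zero, so $\eta$ is a projection onto $\ker\bR$. An algebra homomorphism that commutes with $\bR$ and preserves $\bar t$ also commutes with $\eta$.

\section{Wall-crossing, flag bundles and Hecke modifications}\label{sec:properties}

We now state properties (1)--(3) for a system of integrals.

\subsection{Wall-crossing}

For $c\in S_r$ and $c'\in\overline S_r$, the wall-crossing formula is
\begin{equation}\label{eq:wc}
[M^\full_{r,d}(c')]-[M^\full_{r,d}(c)]=\sum_{\vec J,\vec d}U(\vec J,\vec d;c,c')\,\big[\big[\cdots\big[[M_1],[M_2]\big],\cdots\big],[M_m]\big]\,.
\end{equation}
The sum is finite. It runs over decompositions $\{1,\dots,r\}=J_1\sqcup\dots\sqcup J_m$ and $d=d_1+\dots+d_m$ into $m\geq2$ parts with $J_i\neq\emptyset$, and $M_i=M^\full_{|J_i|,d_i}((c_j)_{j\in J_i})$. The rational numbers $U$ and the bilinear bracket are those of Joyce \cite{Joy08,Joy21}, as adapted in \cite[Sections 3 and 4.3]{Mor}. The proof needs only that the right hand side is a fixed expression in functionals of rank less than $r$.

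\subsection{Flag bundles and Weyl anti-symmetry}

The flag bundle formula is
\begin{equation}\label{eq:flag}
\int_{M_{r,d,f_\bullet}(c)}D=\frac{1}{m_1!\cdots m_l!}\int_{M^\full_{r,d}(\overline c)}D\prod_{i<j,\ \overline c_i=\overline c_j}(t_j-t_i)\,.
\end{equation}
If $\overline c$ is regular it may be replaced by a nearby point of $S_r$. The product is then the Euler class of the relative tangent bundle of the map which forgets part of the flag.

The symmetric group $\Sigma_r$ acts on $\BD_{r,d}$ by permuting the $t_i$ and fixing the other generators. Weyl anti-symmetry says that, for $\gcd(r,d)=1$ and $c$ small,
\begin{equation}\label{eq:weyl}
\int_{M^\full_{r,d}(c)}\sigma D=\sgn(\sigma)\int_{M^\full_{r,d}(c)}D\,,\qquad\sigma\in\Sigma_r\,.
\end{equation}

\subsection{Hecke modifications}

The Hecke modification $h$ replaces $V$ by the kernel of $V\to V_p/F_{r-1}$. It lowers the degree by 1, moves the last graded piece of the flag to the first place, and subtracts $e^{t_r}[p]$ from $\ch(\BV)$. On weights it is the bijection $h(c)=(c_r-1,c_1,\dots,c_{r-1})$, which matches the walls in degrees $d$ and $d-1$. On descendents it is the isomorphism $h^*\colon\BD_{r,d-1}\to\BD_{r,d}$ given by
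\begin{equation}\label{eq:hstar}
(t_1,\dots,t_r)\mapsto(t_r,t_1,\dots,t_{r-1})\,,\qquad x_k\mapsto x_k-t_r^k\,,\qquad\psi_{k,j}\mapsto\psi_{k,j}\,.
\end{equation}
Hecke compatibility says that, for regular $c\in S_r$,
\begin{equation}\label{eq:hecke}
\int_{M^\full_{r,d-1}(h(c))}D=\int_{M^\full_{r,d}(c)}h^*D\,.
\end{equation}
Both $\sigma$ and $h^*$ commute with $\bR$ and preserve $\bar t$. Hence \eqref{eq:weyl} and \eqref{eq:hecke}, imposed in weight zero, hold for all $D$.

\subsection{The second puncture}\label{subsec:two}

Fix a point $q\neq p$. In rank 2, a system also contains functionals for the moduli spaces $M^\two_{2,d}(c,c')$ of bundles with a line in $V_p$ and a line in $V_q$, for regular $(c,c')\in S_2\times S_2$. The descendent algebra is $\BD_{2,d}[t_1',t_2']$, where $t'_1,t'_2$ are the Chern roots at $q$ and $\bR t_i'=1$. We keep $\bar t=(t_1+t_2)/2$. In odd degree there is a single wall, $(c_2-c_1)+(c_2'-c_1')=1$, and the weights below it are small. We use the following cases of (1)--(3).
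\begin{enumerate}
\item The functional $[M^\two_{2,1}(c,c')]$ is constant on each of the two chambers. Its value on the small chamber minus its value on the other is $\big[[M_{1,0}],[M_{1,1}]\big]$.
\item For small weights, \eqref{eq:weyl} holds in odd degree for the exchange of $t_1$ and $t_2$, and
\begin{equation}\label{eq:flag2}
\int_{M^\full_{2,1}(c)}D=\frac12\int_{M^\two_{2,1}(c,c')}D\cdot(t_2'-t_1')\,.
\end{equation}
\item Formula \eqref{eq:hecke} holds for the modifications $h_p$ and $h_q$ at the two points. Each acts as above on the $x_k$, the $\psi_{k,j}$, and the weights and roots of its own point, and fixes the weights and roots of the other.
\end{enumerate}

\section{Splitting of descendents and reconstruction}\label{sec:proof}

\subsection{The splitting lemma}

\begin{lemma}\label{lem:split}
Let $A$ be a supercommutative $\BQ$-algebra generated by a subalgebra $B$ and even elements $a,b,x_1,x_2,\dots$, where $a+b\in B$ and $ab\in B$. Then $A$ is the sum, as a vector space, of the two subalgebras
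\[A_+=B[x_1,x_2,\dots]\qquad\text{and}\qquad A_-=B[x_1-b,\,x_2-b^2,\dots]\,.\]
\end{lemma}

\begin{proof}
Put $u=(a-b)/2$, $x=x_1$ and $K=A_+\cap A_-$. Then $u^2\in B$ and $b+u\in B$. It follows that $A=A_++uA_+$, that $x+u\in A_-$, and that $b^k=P_k-Q_ku$ for some $P_k,Q_k\in\BQ[a+b,ab]$. The element
\[x_k-Q_kx=(x_k-b^k)+P_k-Q_k(x+u)\]
lies in $K$, so $A_+=K[x]$. As $A_++A_-$ is a $K$-module, it suffices to show that it contains $ux^n$ for every $n\geq0$. Take the coefficient of $s^{n+1}$ in the identity
\begin{equation}\label{eq:sinh}
su\,e^{sx}=\frac{su}{\sinh su}\,e^{s(x+u)}-\frac{su\cosh su}{\sinh su}\,e^{sx}
\end{equation}
of formal power series in $s$. Both fractions are power series in $s^2u^2$. So the first term on the right has coefficients in $A_-$, and the second has coefficients in $A_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We argue by induction on $r$, starting from property (0). Let $r\geq2$, and suppose that all functionals of smaller rank are determined. We use the following notation.
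\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & N_d & A & H & v\\ \hline
r\geq3 & M^\full_{r,d} & \BD_{r,1} & h\circ h & t_{r-1}\\
r=2 & M^\two_{2,d} & \BD_{2,1}[t_1',t_2'] & h_q\circ h_p & t_2'
\end{array}
\]
By \eqref{eq:hstar}, in both cases $H^*$ is an isomorphism from the descendent algebra in degree $-1$ to $A$. It permutes $t_1,\dots,t_r$, permutes the $t_i'$ if they are present, fixes the $\psi_{k,j}$, and satisfies
\[H^*x_k=x_k-t_r^k-v^k\,.\]
Choose weights $c_+$ and $c_-$ so that $c_+$ is small in degree $1$ and $H(c_-)$ is small in degree $-1$. Put $M_\pm=N_1(c_\pm)$.

Apply Lemma \ref{lem:split} with $a=t_1$ and $b=t_r$. For $B$ take the subalgebra generated by $a+b$, $ab$ and all generators of $A$ other than $a$, $b$ and the $x_k$. Note that $v\in B$.

The transposition of $a$ and $b$ fixes $A_+$ pointwise, so $\int_{M_+}$ vanishes on $A_+$ by \eqref{eq:weyl}. Since $v\in B$, we have $A_-=B[H^*x_1,H^*x_2,\dots]$. Hence $(H^*)^{-1}A_-$ is fixed pointwise by the transposition of the two roots $(H^*)^{-1}a$ and $(H^*)^{-1}b$. By \eqref{eq:hecke} and \eqref{eq:weyl},
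\[\int_{M_-}E=\int_{N_{-1}(H(c_-))}(H^*)^{-1}E=0\qquad\text{for all }E\in A_-\,.\]
Now write any $D\in A$ as $D_++D_-$ with $D_\pm\in A_\pm$. This decomposition does not depend on the system of integrals. The two vanishings give
\[\int_{M_+}D=\int_{M_+}D_-=\int_{M_+}D_--\int_{M_-}D_-\,.\]
The right hand side is determined by wall-crossing and the induction hypothesis.

Thus $[M^\full_{r,1}(c)]$ is determined for one regular $c$, using \eqref{eq:flag2} if $r=2$. Since $h$ and $h^*$ are invertible, \eqref{eq:hecke} determines $[M^\full_{r,d}(c)]$ for one regular $c$ in each degree $d$. Then \eqref{eq:wc} determines it for all $c\in\overline S_r$, and \eqref{eq:flag} determines every $[M_{r,d,f_\bullet}(c)]$. This completes the induction. \qed

\section{Complements in rank 2}\label{sec:rank2}

In this section $g\geq1$.

\subsection{An example}

We illustrate the recursion on the geometric system. On the wall between $M_+$ and $M_-$, the split bundles are $L_0\oplus L_1$ with $\deg L_i=i$ and both lines contained in $L_0$. For $D$ of weight zero, the wall-crossing formula reads
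\[\int_{M_+}D-\int_{M_-}D=(-1)^g\Res_{z=0}\frac{dz}{z^{2g}}\int_{M_{1,0}\times M_{1,1}}D\,.\]
On the right, $D$ is evaluated on the sum of two Poincar\'e bundles, with $L_0$ given equivariant weight $z$. So $t_1=t_1'=z$, $t_2=t_2'=0$ and $x_1=-\theta_0-\theta_1$, where $\theta_0,\theta_1$ are the theta classes of the two Jacobians.

Let $x=x_1$, $u=(t_1-t_2)/2$ and $u'=(t_1'-t_2')/2$. By \eqref{eq:flag} and \eqref{eq:flag2}, the integral of $u^{2k}e^{-x}$ over $M_{2,1}$ equals that of $D=u^{2k}u'\cdot ue^{-x}$ over $M_+$. Setting $s=-1$ in \eqref{eq:sinh} gives
\[D_-=-u^{2k}u'\,\frac{u}{\sinh u}\,e^{-(x+u)}\,.\]
The projection $\eta$ is multiplicative, fixes $u$ and $u'$, and sends $x+u$ to $x_1-t_2$. Since $\int e^{\theta_0+\theta_1}=1$, formula \eqref{eq:recursion} becomes
\begin{equation}\label{eq:thaddeus}
\int_{M_{2,1}}u^{2k}e^{-x}=\frac{(-1)^{g-1}}{2^{2g-1}}\Res_{u=0}\frac{u^{2k+2-2g}}{\sinh u}\,du\,.
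\end{equation}
This is the formula of Thaddeus \cite{Tha}, written for varying determinant.

\subsection{One puncture does not suffice}

It is observed in \cite{ST,Mor} that the symmetry argument fails in rank 2 with a single puncture. In fact uniqueness itself fails.

\begin{proposition}\label{prop:necessary}
If the data and conditions of Section \ref{subsec:two} are omitted, there is a system of integrals which satisfies (0)--(3) and differs from the geometric one.
\end{proposition}

\begin{proof}
Keep the geometric functionals in rank 1, and set $[M^\full_{r,d}(c)]=0$ for all $r\geq2$ and $c\in S_r$. Then \eqref{eq:weyl} and \eqref{eq:hecke} hold. On the right hand side of \eqref{eq:wc}, only the terms in which every $J_i$ has one element survive.

We use two properties of Joyce's coefficients \cite[Section 4]{Joy08}. When the sum is expanded in the enveloping algebra, its coefficients depend on $c$ only through the relative order of the slopes $\mu_c(J_i,d_i)$, and they vanish for $c=c'$ and $m\geq2$. In the surviving terms the slopes have the form $d_i-c_{j_i}$ with distinct $j_i$. Their order is the same for all $c\in S_r$, because $0<c_k-c_j<1$ for $j<k$.

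So the right hand side of \eqref{eq:wc} is independent of $c\in S_r$. If $c'\in S_r$, taking $c=c'$ shows that it vanishes, as required. If $c'$ is on the boundary of $\overline S_r$, we take it as the definition of $[M^\full_{r,d}(c')]$. Finally, we define the functionals for partial flags by \eqref{eq:flag}. The resulting system satisfies (0)--(3) and has $[M_{2,1}]=0$, whereas \eqref{eq:thaddeus} is non-zero for $k=g-1$.
\end{proof}

\begin{thebibliography}{Joy21}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BK]{BK} C. Bu and Y.-H. Kiem, \emph{Generalized intersection pairings on moduli spaces of vector bundles over a curve}, arXiv:2511.14647.

\bibitem[FT]{FT} C. Felisetti and O. Trapeznikova, \emph{Intersection theory on singular moduli spaces of vector bundles: a parabolic approach}, arXiv:2603.01946.

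\bibitem[JK]{JK} L. C. Jeffrey and F. C. Kirwan, \emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface}, Ann. of Math. \textbf{148} (1998), 109--196.

\bibitem[Joy08]{Joy08} D. Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. \textbf{217} (2008), 125--204.

\bibitem[Joy21]{Joy21} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Mor]{Mor} M. Moreira, \emph{On the intersection theory of moduli spaces of parabolic bundles}, arXiv:2503.08898.

\bibitem[RZ]{RZ} Y. Ruan and X. Zhao, \emph{Cohomology of classifying spaces of rank 3 Kac--Moody groups}, arXiv:2502.06169.

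\bibitem[ST]{ST} A. Szenes and O. Trapeznikova, \emph{The parabolic Verlinde formula: iterated residues and wall-crossings}, arXiv:2112.15149.

\bibitem[TW]{TW} C. Teleman and C. T. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. \textbf{170} (2009), 495--527.

\bibitem[Tha]{Tha} M. Thaddeus, \emph{Conformal field theory and the cohomology of the moduli space of stable bundles}, J. Differential Geom. \textbf{35} (1992), 131--149.

\bibitem[Tra]{Tra} O. Trapeznikova, \emph{Tautological bundles on parabolic moduli spaces: Euler characteristics and Hecke correspondences}, arXiv:2209.15600.

\bibitem[Wit]{Wit} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992), 303--368.

\end{thebibliography}

\end{document}
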